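# Littlewood factors and the KPZ equation with half-flat initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the KPZ equation on the line with half-flat initial data. For every time $t>0$ and every position $x<t/4$, we prove that the Laplace transform of the exponentiated height is given by an explicit, absolutely convergent series of contour integrals. For large $t$, this range contains the whole window of width $t^{2/3}$ in which the fluctuations cross over from curved to flat. We also obtain such a series for the point-to-half-line log-gamma polymer. The flat part of the initial data acts as a boundary, and it contributes a Littlewood factor which destroys the determinantal structure. We control this factor by an electrostatic inequality.

## 1. Introduction

This paper computes the finite-time one-point distribution of the KPZ equation started from data which is flat on one half-line and empty on the other. This is one of the six fundamental initial geometries of the KPZ class [Cor]. Series for its Laplace transform have been written down since 2011, but they were divergent or derived only formally. We prove a convergent formula by treating the initial line as a boundary, similar to the one in half-space last passage percolation.

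**Definition 1.1** (Half-flat solution). Let $Z(t,x)$ be the mild solution of
$$\partial_tZ=\tfrac12\partial_x^2Z+Z\xi,\qquad Z(0,x)=\mathbf 1_{x>0},$$
where $\xi$ is space-time white noise. The half-flat solution of the KPZ equation is $\log Z(t,x)$.

### 1.1. Previous results on half-flat growth

Exact finite-time formulas are known for narrow wedge [ACQ, SS], half-Brownian [CQ] and Brownian [BCFV] initial data. All of them are built from Fredholm determinants.

Half-flat data was first solved at zero temperature, where it leads to the Airy$_{2\to1}$ process [BFS]. For the KPZ equation, Calabrese and Le Doussal [CLD] obtained a divergent series by the replica method, and Le Doussal [LD] studied its large time behavior. Ortmann, Quastel and Remenik [OQR] derived moment formulas and generating series for half-flat ASEP, and related them formally to the replica series. Dimitrov and Murthy [DM] made the large time analysis for ASEP rigorous, under a restriction on the asymmetry which excludes the KPZ equation limit. The convergence results of [QS, Vir] describe the KPZ equation as $t\to\infty$, but do not give its law at a finite time.

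### 1.2. Previous methods

Bisi and Zygouras [BZ] expressed the Laplace transform of the point-to-half-line log-gamma polymer as a contour integral whose dimension is the size of the system. For the point-to-point polymer, such an integral can be rewritten as a Fredholm determinant [BCR]. In the half-line case the integrand contains an extra product over pairs of variables, which prevents this.

Any expansion then contains cross terms, of the kind found in [CLD, OQR]. The $k$-th term has order $k^2$ of them, and bounding them one at a time loses a factor $e^{Ck^2}$. Similar cross terms have obstructed the analysis of half-space polymers [BBC] and of two-point distributions [NZ].

### 1.3. Our methods and new results

Our approach resembles the treatment of the boundary by Baik, Barraquand, Corwin and Suidan [BBCS] in three respects.

1. A boundary multiplies a full-space weight by a Littlewood factor. In the Pfaffian Schur process of [BoR], this factor is $\prod_{i<j}(1-x_ix_j)^{-1}$. Here it is $\prod_{i<j}\Gamma(\lambda_i+\lambda_j)^{-1}$, which we write as the exponential of a quadratic form.
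2. A boundary can be traded for an additional line of the lattice ([BBCS, Proposition 3.4], going back to [BaR]). Here the diagonal part of the quadratic form behaves as one more column of the polymer. We delete a true column to compensate, and this allows us to use vertical contours.
3. The troublesome part of a formula can be expanded in powers and the terms reordered, provided one has an absolute bound of Hadamard type [BBCS, Section 5.1].

The absolute bound requires a new argument. We show that the cross terms are dominated, all together, by a trigonometric Cauchy determinant which is already present in the formula. The proof compares two Coulomb energies, and uses Onsager's device [Ons] of regularizing the interaction between like charges.

### 1.4. Main results

Let $\mathcal C_\alpha$ be the line $\alpha+\mathbf i\mathbb R$, oriented upwards, and write $\mathbf dz=dz/(2\pi\mathbf i)$. For $z,w\in\mathbb C^k$, set
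$$D(z,w)=\det\Big[\frac1{w_i-z_j}\Big]_{i,j=1}^k\det\Big[\frac{\pi}{\sin\pi(w_i-z_j)}\Big]_{i,j=1}^k,$$
$$M(z,w)=\frac{\prod_{i,j}\Gamma(z_i+w_j)}{\prod_{i<j}\Gamma(z_i+z_j)\prod_{i\leqslant j}\Gamma(w_i+w_j)}.$$

We call a pair of real numbers $(\alpha,\beta)$ *admissible* if
$$\alpha+\beta>0\qquad\text{and}\qquad 0<\beta-\alpha<\tfrac12 .$$
This implies $\alpha>-1/4$ and $\beta>0$. An admissible pair with $\alpha<v<\beta$ exists exactly when $v>-1/4$.

Given an admissible pair and a function $F$, define
$$\mathsf S[F]=1+\sum_{k=1}^\infty\frac{(-1)^k}{(k!)^2}\int_{\mathcal C_\alpha^k}\int_{\mathcal C_\beta^k}D(z,w)\,M(z,w)\prod_{i=1}^k\frac{F(z_i)}{F(w_i)}\,\mathbf dw_i\,\mathbf dz_i. \tag{1.1}$$

**Theorem 1.2.** *Let $t>0$, $x<t/4$ and $u>0$. Let $(\alpha,\beta)$ be admissible with $\alpha<-x/t<\beta$. Then*
$$\mathbb E\big[e^{-uZ(t,x)}\big]=\mathsf S[e^{-f}],\qquad f(\lambda)=\frac{t\lambda^3}6+\frac{x\lambda^2}2+\Big(\log(2u)-\frac t{24}\Big)\lambda .$$
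*All integrals converge absolutely, and the $k$-th term is bounded by $C^kk^{k/2}/(k!)^2$ for some $C$ independent of $k$.*

Since this holds for all $u>0$, it determines the law of $Z(t,x)$.

**Remark 1.3.** The theorem covers the empty side $x\leqslant0$ at all times. It covers the crossover window $x=O(t^{2/3})$ once $t$ is large. We do not obtain a formula for $x\geqslant t/4$. There one must either cross the poles $z_i+w_j=0$ or take $\beta-\alpha>1/2$, and our bound fails in the latter case.

**Remark 1.4.** As a check on the constants, take the residue at $w=z+1$ in the term $k=1$. Its contribution is $-u\int e^{t\zeta^2/2+x\zeta}\,\mathbf d\zeta/\zeta$, over a vertical line to the right of $0$. This equals $-u\,\mathbb E[Z(t,x)]$.

We deduce Theorem 1.2 from a formula for a discrete model. The inverse gamma law with shape $\theta$ has density $y^{-\theta-1}e^{-1/y}/\Gamma(\theta)$ on $\mathbb R_{>0}$.

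**Definition 1.5** (Point-to-half-line log-gamma polymer). Let $a,b>0$. Let $(\varpi_{ij})_{i,j\geqslant1}$ be independent inverse gamma variables, with shape $a+b$ if $j<N$ and shape $2a$ if $j\geqslant N$. Define
$$Z_N=\sum_\gamma\prod_{(i,j)\in\gamma}\varpi_{ij},$$
where $\gamma$ ranges over directed lattice paths from $(1,1)$ to $\{(i,j):i+j=2N,\ j\geqslant N\}$.

**Theorem 1.6.** *Set $v=(a-b)/2$, and let $(\alpha,\beta)$ be admissible with $-b<\alpha<v<\beta<a$. Assume that*
$$2N\min(v-\alpha,\beta-v)\geqslant b+4. \tag{1.2}$$
*Then for all $u>0$,*
$$\mathbb E\big[e^{-uZ_N}\big]=\mathsf S[F_N],\qquad F_N(\lambda)=u^{-\lambda}\,\frac{\Gamma(b+\lambda)^{N-1}}{\Gamma(a-\lambda)^N},$$
*and the series converges absolutely.*

Both theorems rely on the following bound.

**Proposition 1.7.** *For each $\delta\in(0,1/2)$ there is a constant $C_\delta$ with the following property. If $(\alpha,\beta)$ is admissible with $\beta-\alpha=\delta$, then for all $k\geqslant1$, $z\in\mathcal C_\alpha^k$ and $w\in\mathcal C_\beta^k$,*
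$$|D(z,w)M(z,w)|\leqslant k^{k/2}\,C_\delta^k\Big(\frac1\delta+\frac1{\alpha+\beta}\Big)^k\prod_{i=1}^k\Big|\frac{\Gamma(1+2z_i)}{\Gamma(1+2w_i)}\Big|^{1/2}.$$

### Outline of the paper

In Section 2 we prove Proposition 1.7. In Section 3 we prove a full-space Fredholm determinant identity which contains an arbitrary bounded analytic factor. In Section 4 we use this freedom to insert the Littlewood factor, and we prove Theorem 1.6. In Section 5 we pass to the KPZ equation and prove Theorem 1.2.

## 2. Bounds on cross terms

### 2.1. Integral representations

Our starting point is Malmstén's formula
$$\log\Gamma(s)=\int_0^\infty\Big((s-1)e^{-\omega}-\frac{e^{-\omega}-e^{-s\omega}}{1-e^{-\omega}}\Big)\frac{d\omega}\omega,\qquad\operatorname{Re}s>0. \tag{2.1}$$
We use this branch of $\log\Gamma$ to define $\Gamma^{1/2}$.

A *charge* is a finite real linear combination $\nu$ of point masses in $\mathbb C$ with total mass zero. We write
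$$L_\nu(\omega)=\int e^{-\omega\lambda}\,d\nu(\lambda),\qquad \mu_c(d\omega)=\frac{e^{-c\omega}\,d\omega}{\omega(1-e^{-\omega})}\quad(\omega>0).$$
Let $c$ be real, and assume that $c+2\operatorname{Re}\lambda>0$ on the support of $\nu$. Affine functions of $\lambda+\lambda'$ integrate to zero against $\nu\otimes\nu$. Hence (2.1) gives
$$\begin{aligned}\Lambda_c(\nu)&:=\exp\Big(-\frac12\int L_\nu^2\,d\mu_c\Big)=\exp\Big(-\frac12\iint\log\Gamma(c+\lambda+\lambda')\,d\nu\,d\nu\Big),\\ \Lambda^+_c(\nu)&:=\exp\Big(\frac12\int|L_\nu|^2\,d\mu_c\Big)=\exp\Big(\frac12\iint\log\Gamma(c+\lambda+\overline{\lambda'})\,d\nu\,d\nu\Big).\end{aligned}\tag{2.2}$$
Clearly $|\Lambda_c|\leqslant\Lambda_c^+$, and $\Lambda_c^+$ is nonincreasing in $c$. For the charge $\nu_{z,w}=\sum_i(\delta_{z_i}-\delta_{w_i})$, we obtain
$$M\big(z+\tfrac c2,w+\tfrac c2\big)=\Lambda_c(\nu_{z,w})\prod_{i=1}^k\frac{\Gamma(c+2z_i)^{1/2}}{\Gamma(c+2w_i)^{1/2}}, \tag{2.3}$$
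where the shift is applied to every coordinate.

For $s\in(0,1)$, let
$$\kappa_s(\omega)=\frac{e^{(1-s)\omega}+e^{s\omega}}{e^\omega-1}.$$
Combining (2.1) with Euler's reflection formula, we have for real $y$
$$\log|\sin\pi(s+\mathbf iy)|=\int_0^\infty\big(\kappa_{1/2}(\omega)-\kappa_s(\omega)\cos\omega y\big)\frac{d\omega}\omega. \tag{2.4}$$

### 2.2. An electrostatic inequality

**Lemma 2.1.** *For each $\delta\in(0,1/2)$ there exists $\eta\in(0,\delta/2]$ such that, for all $\omega>0$ and $P,Q\in\mathbb C$,*
$$\frac{|e^{\delta\omega/2}P-e^{-\delta\omega/2}Q|^2}{e^\omega-1}\leqslant\kappa_\eta(\omega)\big(|P|^2+|Q|^2\big)-2\kappa_\delta(\omega)\operatorname{Re}(P\overline Q).$$

*Proof.* Set
$$p=e^{\delta\omega},\qquad q=e^{(1-\delta)\omega},\qquad A=e^{(1-\eta)\omega}+e^{\eta\omega},\qquad B=p+q.$$
The claim is that the matrix
$$\begin{pmatrix}A-p&1-B\\1-B&A-p^{-1}\end{pmatrix}$$
is positive semidefinite. Its diagonal entries are positive for $\eta\in[0,\delta/2]$, so it suffices to study its determinant $\Delta(\omega,\eta)$.

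We have $A-p\geqslant e^{(1-\delta/2)\omega}-e^{\delta\omega}$ and $B-1\leqslant2e^{(1-\delta)\omega}$. Hence there is $\omega_0$ such that $\Delta>0$ for all $\omega\geqslant\omega_0$ and $\eta\in[0,\delta/2]$.

The function $\Delta$ is entire in both variables. Since $A$ and $B$ both equal $2+\omega+O(\omega^2)$, it vanishes to second order at $\omega=0$. Thus $\Delta/\omega^2$ is continuous on $[0,\omega_0]\times[0,\delta/2]$.

When $\eta=0$ we have $A=pq+1$, and expanding gives
$$\Delta(\omega,0)=(p^2-1)\big(q(q-1)-(1-p^{-1})\big).$$
This is positive for $\omega>0$, because $q>p>1$. Moreover $\Delta(\omega,0)/\omega^2\to2\delta(1-2\delta)>0$ as $\omega\to0$. By compactness, $\Delta/\omega^2>0$ on $[0,\omega_0]$ for all small enough $\eta$. $\square$

**Proposition 2.2.** *Let $(\alpha,\beta)$ be admissible, $\delta=\beta-\alpha$, and $\eta$ as in Lemma 2.1. For $z\in\mathcal C_\alpha^k$ and $w\in\mathcal C_\beta^k$,*
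$$\Big|\det\Big[\frac\pi{\sin\pi(w_i-z_j)}\Big]\Big|\;\Lambda_1^+(\nu_{z,w})\leqslant\Big(\frac\pi{\sin\pi\eta}\Big)^k .$$

*Proof.* Write $z_i=\alpha+\mathbf iy_i$ and $w_i=\beta+\mathbf iy_i'$. By Cauchy's formula, the determinant equals
$$\pi^k\,\frac{\prod_{i<j}\sin\pi(w_j-w_i)\,\sin\pi(z_i-z_j)}{\prod_{i,j}\sin\pi(w_i-z_j)}. \tag{2.5}$$
In the numerator we use $|\sin\pi\mathbf iy|\leqslant|\sin\pi(\eta+\mathbf iy)|$. After adding the diagonal terms, the modulus of (2.5) is at most
$$\Big(\frac\pi{\sin\pi\eta}\Big)^k\prod_{i,j}\frac{|\sin\pi(\eta+\mathbf iy_i-\mathbf iy_j)|^{1/2}\,|\sin\pi(\eta+\mathbf iy'_i-\mathbf iy'_j)|^{1/2}}{|\sin\pi(\delta+\mathbf iy'_i-\mathbf iy_j)|}.$$

Let $P(\omega)=\sum_ie^{-\mathbf i\omega y_i}$ and $Q(\omega)=\sum_ie^{-\mathbf i\omega y'_i}$, and apply (2.4) to each factor. The terms $\kappa_{1/2}$ cancel, so the double product equals
$$\exp\Big(-\frac12\int_0^\infty\Big[\kappa_\eta\big(|P|^2+|Q|^2\big)-2\kappa_\delta\operatorname{Re}(P\overline Q)\Big]\frac{d\omega}\omega\Big).$$
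On the other hand, $\mu_1(d\omega)=d\omega/(\omega(e^\omega-1))$ and
$$|L_{\nu_{z,w}}(\omega)|^2=e^{-(\alpha+\beta)\omega}\,|e^{\delta\omega/2}P-e^{-\delta\omega/2}Q|^2 .$$
Since $\alpha+\beta>0$, Lemma 2.1 shows that the double product is at most $1/\Lambda_1^+(\nu_{z,w})$. $\square$

*Proof of Proposition 1.7.* Use $\Gamma(s)=\Gamma(1+s)/s$ in every factor of $M$. Then Cauchy's formula, applied in the variables $w_i^2$ and $z_j^2$, gives
$$\det\Big[\frac1{w_i-z_j}\Big]M(z,w)=\det\Big[\frac{2w_i}{w_i^2-z_j^2}\Big]\,M\big(z+\tfrac12,w+\tfrac12\big).$$
The entries of the determinant on the right are $\frac1{w_i-z_j}+\frac1{w_i+z_j}$. By Hadamard's inequality, it is bounded by $k^{k/2}\big(\frac1\delta+\frac1{\alpha+\beta}\big)^k$. We conclude by (2.3) with $c=1$ and Proposition 2.2. $\square$

## 3. A Fredholm determinant formula with a general symbol

For real $a$, set $r=a+1/2$ and define a complex measure on $\mathcal C_r^N$ by
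$$\mathfrak m_N(d\lambda)=\frac1{N!}\prod_{i\neq j}\frac1{\Gamma(\lambda_i-\lambda_j)}\prod_{i=1}^N\Gamma(\lambda_i-a)^N\,\mathbf d\lambda_i .$$
We write $y_i=\operatorname{Im}\lambda_i$, and we use $\lesssim$ for an inequality up to a factor polynomial in the $|y_i|$. By Stirling's formula, the density of $\mathfrak m_N$ has modulus
$$\lesssim\exp\Big(\pi\sum_{i<j}|y_i-y_j|-\frac{\pi N}2\sum_i|y_i|\Big). \tag{3.1}$$

**Proposition 3.1.** *Let $\alpha<\beta<\min(\alpha+1,a)$, let $b_1,\dots,b_N>-\alpha$, and let $u>0$. Assume that $\rho:=\sum_j(a-b_j)$ satisfies*
$$2N\alpha+1<\rho<2N\beta-1 .$$
*Let $g$ be analytic near the half-plane $\operatorname{Re}\lambda\geqslant\alpha$, with $g$ and $1/g$ bounded on that half-plane. Set*
$$G(\lambda)=u^{-\lambda}g(\lambda)\prod_{j=1}^N\Gamma(b_j+\lambda),\qquad F(\lambda)=\frac{G(\lambda)}{\Gamma(a-\lambda)^N}.$$
*Then*
$$\int\prod_{i=1}^N\frac{G(\lambda_i)}{G(a)}\,\mathfrak m_N(d\lambda)=1+\sum_{k=1}^\infty\frac{(-1)^k}{(k!)^2}\int_{\mathcal C_\alpha^k}\int_{\mathcal C_\beta^k}D(z,w)\prod_{i=1}^k\frac{F(z_i)}{F(w_i)}\,\mathbf dw_i\,\mathbf dz_i. \tag{3.2}$$

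When $g=1$, this expresses the Laplace transform of the point-to-point log-gamma polymer as a Fredholm determinant, in the form found in [IMS]. Identities for general symbols with a small closed contour appear in [BCR], and [CC] interprets them through biorthogonal measures. We need both a general $g$ and vertical contours, so we give a proof. Its central step is a row reduction, as in the classical evaluation of averaged ratios of characteristic polynomials. A related reduction for $q$-Whittaker measures appears in [IMS2].

*Proof.* By (3.1), the integrand on the left of (3.2) is $\lesssim e^{-\pi\sum|y_i|}$. Stirling's formula gives $|F(\lambda)|\asymp(1+|\operatorname{Im}\lambda|)^{2N\operatorname{Re}\lambda-\rho}$ on both contours. So $F$ is integrable on $\mathcal C_\alpha$ and $1/F$ is integrable on $\mathcal C_\beta$. Hadamard's inequality gives $|D|\leqslant C^kk^k$. Thus both sides converge absolutely, and dominated convergence allows two reductions.

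First, we may assume that $g$ is also analytic and nonzero at infinity. Indeed, we may replace $g(\lambda)$ by $g\big(\alpha+\frac{\lambda-\alpha}{1+(\lambda-\alpha)/n}\big)$ and let $n\to\infty$.

Second, we may replace the $N$ copies of $a$ by distinct real numbers $a_1,\dots,a_N$ close to $a$. We keep $r$ fixed and redefine $\rho=\sum_j(a_j-b_j)$.

**Step (1): A finite rank approximation.** For a large integer $L$, set
$$F_L(\lambda)=u^{-\lambda}g(\lambda)\prod_{j=1}^NL^{b_j-a_j+2\lambda}\,\frac{(a_j-\lambda)_L}{(b_j+\lambda)_L},$$
where $(s)_L=s(s+1)\cdots(s+L-1)$. Then $F_L\to F$ pointwise. The zeros of $F_L$ in $\operatorname{Re}\lambda\geqslant\alpha$ are simple, and they form the set
$$\mathcal P=\{a_j+m:\ 1\leqslant j\leqslant N,\ 0\leqslant m<L\}.$$
With $\ell=2N\log L-\log u$, we have $F_L(\lambda)=e^{\ell\lambda}(\gamma_L+O(1/\lambda))$ at infinity, for some $\gamma_L\neq0$.

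Define, in the sense of Plancherel's theorem,
$$\varphi_L(X)=\int_{\mathcal C_\alpha}\big(F_L(z)-\gamma_Le^{\ell z}\big)e^{zX}\mathbf dz,\qquad\vartheta_L(Y)=\int_{\mathcal C_\beta}\Big(\frac1{F_L(w)}-\frac{e^{-\ell w}}{\gamma_L}\Big)e^{-wY}\mathbf dw.$$
For $X,Y>-\ell$, set
$$K_L(X,Y)=\int_0^\infty\varphi_L(X+s)\,\vartheta_L(Y+s)\,ds .$$

Closing the contour to the right gives $\vartheta_L(Y)=-\sum_{p\in\mathcal P}e^{-pY}/F_L'(p)$ for $Y>-\ell$. Therefore
$$K_L(X,Y)=\sum_{p\in\mathcal P}Q_p(X)e^{-pY},\qquad Q_p(X)=-\frac1{F_L'(p)}\int_0^\infty\varphi_L(X+s)e^{-ps}ds .$$
By the Paley–Wiener theorem, $\int_{-\ell}^\infty\varphi_L(X)e^{-\lambda X}dX=F_L(\lambda)-\gamma_Le^{\ell\lambda}$ for $\operatorname{Re}\lambda>\alpha$. Using $F_L(p)=0$, we deduce
$$\int_{-\ell}^\infty Q_p(X)e^{-\lambda X}dX=\frac{F_L(\lambda)}{F_L'(p)(\lambda-p)}. \tag{3.3}$$
In particular, the families $Q_p$ and $e^{-pX}$ are biorthogonal.

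**Step (2): Row reduction.** Let $\sigma(X)=e^X/(1+e^X)$. By biorthogonality,
$$\mathcal D_L:=\det(I-\sigma K_L)_{\mathbb L^2(-\ell,\infty)}=\det\Big[\int_{-\ell}^\infty\frac{e^{-pX}Q_{p'}(X)}{1+e^X}\,dX\Big]_{p,p'\in\mathcal P}.$$
For $p=a_j+m$ with $m\geqslant1$, taken in decreasing order of $m$, add row $p-1$ to row $p$. Since $e^{-pX}+e^{-(p-1)X}=e^{-pX}(1+e^X)$, row $p$ becomes $(\mathbf 1_{p=p'})_{p'}$. Only the $N\times N$ block indexed by $a_1,\dots,a_N$ remains.

To compute this block, we use (3.3) and
$$\frac{e^{-a_jX}}{1+e^X}=\int_{\mathcal C_r}\frac{\pi\,e^{-\lambda X}}{\sin\pi(\lambda-a_j)}\,\mathbf d\lambda .$$
Let $H_L(\lambda)=F_L(\lambda)/\prod_j(a_j-\lambda)$. For $p=a_l$, the right side of (3.3) is $H_L(\lambda)/H_L(a_l)$ times the $l$-th Lagrange polynomial for the nodes $a_1,\dots,a_N$. Andréief's identity then yields
$$\mathcal D_L=\frac1{N!}\int_{\mathcal C_r^N}\det\Big[\frac\pi{\sin\pi(\lambda_i-a_j)}\Big]\prod_{i<j}\frac{\lambda_j-\lambda_i}{a_j-a_i}\prod_{i=1}^N\frac{H_L(\lambda_i)}{H_L(a_i)}\,\mathbf d\lambda_i. \tag{3.4}$$

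**Step (3): The limit of (3.4).** On each of the lines $\mathcal C_\alpha$, $\mathcal C_\beta$ and $\mathcal C_r$, Stirling's formula gives, uniformly in $L$ and $y=\operatorname{Im}\lambda$,
$$|F_L(\lambda)|\asymp\Big(\frac{1+|y|}{1+|y|/L}\Big)^{2N\operatorname{Re}\lambda-\rho}. \tag{3.5}$$
Thus $H_L$ is polynomially bounded on $\mathcal C_r$, uniformly in $L$, while the determinant in (3.4) decays exponentially in each variable. We may therefore replace $H_L$ by its limit $G(\lambda)/\prod_j\Gamma(1+a_j-\lambda)$.

Now apply Cauchy's formula (2.5) together with the identities
$$\frac{\pi}{\sin(\pi s)\,\Gamma(1-s)}=\Gamma(s),\qquad\frac1{\Gamma(s)\Gamma(-s)}=-\frac{s\sin\pi s}\pi,\qquad\Gamma(1+s)\Gamma(1-s)=\frac{\pi s}{\sin\pi s}.$$
They show that $\mathcal D_L$ converges to the left side of (3.2).

**Step (4): The limit of the kernel.** Put $q=\rho-2N\alpha>1$. On $\mathcal C_\alpha$, (3.5) gives $|F_L|\leqslant C(1+|y|)^{-q}+CL^{-q}$ and $|\gamma_Le^{\ell z}|\leqslant CL^{-q}$. For $|y|\geqslant L^2$, expanding the $2NL$ linear factors of $F_L$ gives
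$$|F_L(z)-\gamma_Le^{\ell z}|\leqslant CL^{2-q}/|y| .$$
The region $|y|\geqslant L$ thus contributes $O(L^{2-2q})$ to the squared $\mathbb L^2$ norm. It follows that $F_L-\gamma_Le^{\ell z}\to F$ in $\mathbb L^2(\mathcal C_\alpha)$. In the same way, $1/F_L-e^{-\ell w}/\gamma_L\to1/F$ in $\mathbb L^2(\mathcal C_\beta)$.

Consequently $e^{-\alpha X}\varphi_L(X)$ and $e^{\beta Y}\vartheta_L(Y)$ converge in $\mathbb L^2(\mathbb R)$. By the Cauchy–Schwarz inequality, $|K_L(X,Y)|\leqslant Ce^{\alpha X-\beta Y}$, and
$$K_L(X,Y)\longrightarrow K(X,Y)=\int_{\mathcal C_\alpha}\int_{\mathcal C_\beta}\frac{F(z)}{F(w)}\,\frac{e^{zX-wY}}{w-z}\,\mathbf dw\,\mathbf dz .$$
The function $\sigma(X)e^{-(\beta-\alpha)X}$ is integrable on $\mathbb R$. Hadamard's inequality and dominated convergence then give $\mathcal D_L\to\det(I-\sigma K)_{\mathbb L^2(\mathbb R)}$, understood as a Fredholm series.

In the $k$-th term of this series, integrate out the variables $X_i$ using $\int_{\mathbb R}\sigma(X)e^{-sX}dX=\pi/\sin\pi s$, valid for $0<\operatorname{Re}s<1$. The result is
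$$\frac{(-1)^k}{k!}\int_{\mathcal C_\alpha^k}\int_{\mathcal C_\beta^k}\det\Big[\frac1{w_i-z_j}\Big]\prod_{i=1}^k\frac\pi{\sin\pi(w_i-z_i)}\frac{F(z_i)}{F(w_i)}\,\mathbf dw_i\,\mathbf dz_i .$$
Symmetrizing over the $w_i$ gives the $k$-th term of (3.2). $\square$

## 4. Series formula for the point-to-half-line polymer

This section proves Theorem 1.6, whose hypotheses we assume throughout.

### 4.1. The contour integral formula

We use the following result, stated for equal row parameters.

**Theorem 4.1** (Bisi–Zygouras [BZ]). *Let $a,b_1,\dots,b_N>0$. Give the site $(i,j)$ an independent inverse gamma weight, with shape $a+b_j$ if $j\leqslant N$ and shape $2a$ if $j>N$. Let $Z'$ be the partition function of directed paths from $(1,1)$ to $\{i+j=2N+1,\ i\leqslant N\}$. Then for $u>0$,*
$$\mathbb E[e^{-uZ'}]=\int\frac{V(\lambda)}{V(a,\dots,a)}\,\mathfrak m_N(d\lambda),\qquad V(\lambda)=\frac{\prod_i\big[u^{-\lambda_i}\,\Gamma(a+\lambda_i)^N\prod_j\Gamma(b_j+\lambda_i)\big]}{\prod_{i<j}\Gamma(\lambda_i+\lambda_j)} .$$

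We introduce a parameter $c$ in the Littlewood factor by setting
$$W_c(\lambda)=\frac{\prod_iu^{-\lambda_i}\,\Gamma(c+a+\lambda_i)^N\,\Gamma(b+\lambda_i)^{N-1}}{\prod_{i<j}\Gamma(c+\lambda_i+\lambda_j)},\qquad I(c)=\int\frac{W_c(\lambda)}{W_c(a,\dots,a)}\,\mathfrak m_N(d\lambda).$$
Let $\mathcal U$ be the rectangle given by $|\operatorname{Im}c|<1$ and $-\frac12\min(\alpha+\beta,1)<\operatorname{Re}c<2$. By (3.1), the integrand of $I(c)$ is
$$\lesssim\exp\Big(\pi\sum_{i<j}|y_i-y_j|+\frac\pi2\sum_{i<j}|y_i+y_j|-\frac\pi2(3N-1)\sum_i|y_i|\Big)\leqslant e^{-\pi\sum|y_i|}, \tag{4.1}$$
locally uniformly in $c\in\mathcal U$. So $I$ is analytic on $\mathcal U$.

**Lemma 4.2.** *We have $\mathbb E[e^{-uZ_N}]=I(0)$.*

*Proof.* In Theorem 4.1, take $b_1=\dots=b_{N-1}=b$, replace $u$ by $ub_N$, and let $b_N\to\infty$. The weights in column $N$, multiplied by $b_N$, tend to $1$ in probability. Only paths with a single site in that column survive, so $b_NZ'\Rightarrow Z_N$.

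In the integral, the factors $b_N^{a-\lambda_i}\Gamma(b_N+\lambda_i)/\Gamma(b_N+a)$ tend to $1$ and are uniformly bounded on $\mathcal C_r$. We conclude by (4.1) and dominated convergence. $\square$

### 4.2. The boundary as an additional column

Fix $c\in[1,2)$. For $\lambda\in\mathcal C_r^N$, let $\nu_\lambda=\sum_i\delta_{\lambda_i}-N\delta_a$. By (2.2),
$$\frac{W_c(\lambda)}{W_c(a,\dots,a)}=\Lambda_c(\nu_\lambda)\prod_{i=1}^N\frac{G_c(\lambda_i)}{G_c(a)},\qquad G_c(\lambda)=u^{-\lambda}\,\Gamma(b+\lambda)^{N-1}\,\Gamma(c+2\lambda)^{1/2}. \tag{4.2}$$
By the duplication formula and Stirling's formula,
$$\Gamma(c+2\lambda)^{1/2}=2^\lambda\,\Gamma\big(\tfrac c2+\tfrac14+\lambda\big)\,g_c(\lambda),$$
where $g_c$ and $1/g_c$ are bounded and analytic on $\operatorname{Re}\lambda\geqslant\alpha$.

Hence $G_c$ has the form required in Proposition 3.1, with $u/2$ in place of $u$. The boundary supplies the missing $N$-th column, with parameter $b_N=c/2+1/4$. We have $\rho=2Nv+b-b_N$, so (1.2) implies $2N\alpha+1<\rho<2N\beta-1$. The corresponding function $F$ is $F_N(\lambda)\Gamma(c+2\lambda)^{1/2}$.

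### 4.3. Expansion of the Littlewood factor

For a function $\Phi$ of a charge, consider the identity
$$\begin{aligned}&\int\Phi(\nu_\lambda)\prod_{i=1}^N\frac{G_c(\lambda_i)}{G_c(a)}\,\mathfrak m_N(d\lambda)\\&\qquad=\sum_{k=0}^\infty\frac{(-1)^k}{(k!)^2}\int_{\mathcal C_\alpha^k}\int_{\mathcal C_\beta^k}\Phi(\nu_{z,w})\,D(z,w)\prod_{i=1}^k\frac{F(z_i)}{F(w_i)}\,\mathbf dw_i\,\mathbf dz_i,\end{aligned}\tag{4.3}$$
where the term $k=0$ is $\Phi(0)$.

**Proposition 4.3.** *For $c\in[1,2)$, the identity (4.3) holds with $\Phi=\Lambda_c$.*

*Proof.* Let $\omega_1,\dots,\omega_n>0$ and $\epsilon_1,\dots,\epsilon_n\in\mathbb C$. Proposition 3.1 still applies after multiplying $g_c$ by $\exp(\sum_j\epsilon_je^{-\omega_j\lambda})$. This proves (4.3) for
$$\Phi(\nu)=\exp\Big(\sum_j\epsilon_jL_\nu(\omega_j)\Big).$$
Since $|L_{\nu_{z,w}}(\omega_j)|\leqslant Ck$, we may differentiate both sides in the $\epsilon_j$ at zero. Thus (4.3) holds whenever $\Phi$ is a finite product of factors $L_\nu(\omega_j)$.

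Now expand
$$\Lambda_c(\nu)=\sum_{n=0}^\infty\frac{(-1/2)^n}{n!}\int\prod_{j=1}^nL_\nu(\omega_j)^2\,\mu_c(d\omega_j).$$
Taking absolute values inside this expansion gives $\Lambda_c^+(\nu)$. By Fubini's theorem, it suffices to show that both sides of (4.3) converge absolutely for $\Phi=\Lambda_c^+$.

For the left side, (2.2) gives
$$\Lambda_c^+(\nu_\lambda)=\mathrm{const}\cdot\frac{\prod_{i<j}|\Gamma(c+\lambda_i+\overline{\lambda_j})|}{\prod_i|\Gamma(c+a+\lambda_i)|^N}.$$
Together with (3.1), this shows that the integrand is
$$\lesssim\exp\Big(\frac\pi2\sum_{i<j}|y_i-y_j|-\frac{\pi N}2\sum_i|y_i|\Big)\leqslant e^{-\frac\pi2\sum|y_i|}.$$

For the right side, we use $\Lambda_c^+\leqslant\Lambda_1^+$, Proposition 2.2, and Hadamard's inequality for $\det[1/(w_i-z_j)]$. These give $|D|\,\Lambda_c^+\leqslant C^kk^{k/2}$. Since $F$ and $1/F$ are integrable on their respective contours, the series converges absolutely. $\square$

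### 4.4. Conclusion

By Proposition 4.3, (4.2) and (2.3), we have for $c\in[1,2)$
$$I(c)=1+\sum_{k=1}^\infty\frac{(-1)^k}{(k!)^2}\int_{\mathcal C_\alpha^k}\int_{\mathcal C_\beta^k}D(z,w)\,M\big(z+\tfrac c2,w+\tfrac c2\big)\prod_{i=1}^k\frac{F_N(z_i)}{F_N(w_i)}\,\mathbf dw_i\,\mathbf dz_i. \tag{4.4}$$

We claim that the right side is analytic on $\mathcal U$. For $c\in\mathcal U$, the pair $(\alpha+\frac12\operatorname{Re}c,\ \beta+\frac12\operatorname{Re}c)$ is admissible, and its sum is at least $(\alpha+\beta)/2$. The function $D$ is invariant under a common shift of its variables. Proposition 1.7 therefore bounds the $k$-th integrand by $C^kk^{k/2}$ times a product of one-variable factors. By Stirling's formula, these factors satisfy
$$\begin{aligned}|F_N(z)|\,|\Gamma(1+c+2z)|^{1/2}&\leqslant C(1+|\operatorname{Im}z|)^{-2N(v-\alpha)-b+\frac34+\frac12\operatorname{Re}c},\\|F_N(w)|^{-1}|\Gamma(1+c+2w)|^{-1/2}&\leqslant C(1+|\operatorname{Im}w|)^{-2N(\beta-v)+b-\frac34-\frac12\operatorname{Re}c}.\end{aligned}$$
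By (1.2), both exponents are less than $-2$. So the series converges absolutely and locally uniformly in $\mathcal U$, which proves the claim.

Hence (4.4) holds on all of $\mathcal U$. Setting $c=0$ and using Lemma 4.2 proves Theorem 1.6. $\square$

## 5. Convergence to the KPZ equation

Fix $t>0$ and $v>-1/4$, and an admissible pair with $\alpha<v<\beta$. We let $N\to\infty$ with
$$A=\sqrt{2N/t},\qquad a=A+v,\qquad b=A-v .$$
The hypotheses of Theorem 1.6 hold for large $N$.

### 5.1. Convergence of the partition function

Let $\mathcal Z(t,y)$ be the solution of the stochastic heat equation with initial data $\delta_0$, and set
$$\mathcal Z_v=\int_0^\infty\mathcal Z(t,y)e^{-vy}\,dy .$$

We use the intermediate disorder limit of [AKQ], in the form given by the convergence theorem for polynomial chaos [CSZ, Theorem 2.3]. Let $S$ be a simple random walk, with expectation $\mathbf E$, and let $n/A^2\to t$. Let $\zeta(k,y)$ be independent centered variables with variance $(1+o(1))/(2A)$ and fourth moment $O(A^{-2})$, uniformly in $(k,y)$. Then
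$$\mathbf E\Big[\mathbf 1_{S_n\geqslant0}\,e^{-vS_n/A}\prod_{k=0}^n\big(1+\zeta(k,S_k)\big)\Big]\Longrightarrow\mathcal Z_v. \tag{5.1}$$
The terminal weight does not affect the argument of those papers. It multiplies each chaos kernel by the conditional expectation of $\mathbf 1_{S_n\geqslant0}e^{-vS_n/A}$ given the last point $(k,y)$ of the kernel. This factor converges by the central limit theorem. It is at most $Ce^{|vy|/A}$, so the Gaussian bounds on the kernels still hold.

**Proposition 5.1.** *As $N\to\infty$, we have $2(A-\frac12)^{2N-1}Z_N\Rightarrow\mathcal Z_v$.*

*Proof.* Identify the site $(i,j)$ with the space-time point $(i+j-2,\,j-i)$, and set $n=2N-2$. Let $\zeta=\varpi/\mathbb E[\varpi]-1$. An inverse gamma variable with shape $\theta$ has mean $1/(\theta-1)$. The corresponding $\zeta$ has variance $1/(\theta-2)$ and fourth moment $O(\theta^{-2})$. So (5.1) applies.

Let $R$ be the number of sites of the path in the columns $j\geqslant N$. Then
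$$2(A-\tfrac12)^{2N-1}Z_N=\mathbf E\Big[\chi\prod_{k=0}^n\big(1+\zeta(k,S_k)\big)\Big],\qquad\chi=\mathbf 1_{S_n\geqslant0}\Big(\frac{2A-1}{2A+2v-1}\Big)^R .$$

We compare $\chi$ with $\chi'=\mathbf 1_{S_n\geqslant0}e^{-vS_n/A}$. When the path first enters column $N$, it has $R-1$ steps left and its position is $R-1$. Hence $R\leqslant1+\max_kS_k$, so $R/A$ has uniformly bounded exponential moments. Moreover, on the event $S_n\geqslant0$, the quantity $S_n-(R-1)$ is the displacement during the last $R-1$ steps. It is therefore $o(A)$ in probability. It follows that $\mathbf E[(\chi-\chi')^2]\to0$.

Let $J$ be the number of times at which two independent walks meet before time $n$. By the Cauchy–Schwarz inequality, the second moment of the difference between the two partition functions is at most
$$\mathbf E[(\chi-\chi')^2]\;\mathbf E^{\otimes2}\big[(1+C/A)^{2J}\big]^{1/2}.$$
The last factor is bounded, because $J/\sqrt n$ has uniformly bounded exponential moments. We conclude by (5.1). $\square$

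### 5.2. Asymptotic analysis of the series

We apply Theorem 1.6 with $u_N=2u(A-\frac12)^{2N-1}$ in place of $u$. The series (1.1) does not change when $F$ is multiplied by a constant. So we may replace $F_N$ by
$$\widetilde F_N(\lambda)=u_N^{-\mu}\,\frac{\Gamma(A)\,\Gamma(A+\mu)^{N-1}}{\Gamma(A-\mu)^N},\qquad\mu=\lambda-v .$$

**Lemma 5.2.** *For each fixed $\lambda$,*
$$\widetilde F_N(\lambda)\longrightarrow F_\infty(\lambda):=\exp\Big(-\frac{t\mu^3}6-\Big(\log(2u)-\frac t{24}\Big)\mu\Big).$$

*Proof.* Let $\psi=\Gamma'/\Gamma$. A Taylor expansion gives
$$\log\widetilde F_N=-\mu\log(2u)+(2N-1)\Big[\big(\psi(A)-\log(A-\tfrac12)\big)\mu+\frac{\psi''(A)}6\mu^3\Big]+O(A^{-1}).$$
It remains to use $2N=tA^2$, together with
$$\psi(A)-\log(A-\tfrac12)\sim\frac1{24A^2},\qquad\psi''(A)\sim-\frac1{A^2}. \qquad\square$$

**Lemma 5.3.** *There is a constant $C$ such that, for all large $N$ and all $z=\alpha+\mathbf iy$ and $w=\beta+\mathbf iy$,*
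$$|\widetilde F_N(z)|\,|\Gamma(1+2z)|^{1/2}\leqslant\frac C{1+y^2},\qquad|\widetilde F_N(w)|^{-1}|\Gamma(1+2w)|^{-1/2}\leqslant\frac C{1+y^2}.$$

*Proof.* For $s>0$, comparison with an integral gives
$$\operatorname{Re}\psi(s+\mathbf iy)-\psi(s)=\sum_{m\geqslant0}\frac{y^2}{(s+m)((s+m)^2+y^2)}\geqslant\frac12\log\Big(1+\frac{y^2}{s^2}\Big).$$
Integrating over $s\in[A-d,A+d]$, for $0<d<A$, we get
$$\Big|\frac{\Gamma(A-d+\mathbf iy)}{\Gamma(A+d+\mathbf iy)}\Big|^N\leqslant\Big(\frac{\Gamma(A-d)}{\Gamma(A+d)}\Big)^Ne^{-dT},\qquad T=N\log\Big(1+\frac{y^2}{4A^2}\Big). \tag{5.2}$$
Recall that $N=tA^2/2$, and that $(1+s/m)^m$ increases with $m$. Hence, for fixed $d,K>0$ and large $N$, we have $e^{-dT}\leqslant C(1+y^2)^{-K}$. We also use the product formula
$$\frac{|\Gamma(s+\mathbf iy)|}{\Gamma(s)}=\prod_{m\geqslant0}\Big(1+\frac{y^2}{(s+m)^2}\Big)^{-1/2}. \tag{5.3}$$

On $\mathcal C_\alpha$, take $d=v-\alpha$. The right side of (5.3) increases with $s$. For $s\geqslant1/2$ it is thus at least $(\cosh\pi y)^{-1/2}\geqslant e^{-\pi|y|/2}$. By (5.2),
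$$|\widetilde F_N(z)|\leqslant\widetilde F_N(\alpha)\,e^{-dT}e^{\pi|y|/2}.$$
The prefactor is bounded by Lemma 5.2. Since $|\Gamma(1+2z)|^{1/2}\lesssim e^{-\pi|y|/2}$, the first bound follows.

On $\mathcal C_\beta$, take $d=\beta-v$ and $s=A+d$. By (5.2) and Stirling's formula, the quantity to be bounded is at most
$$Ce^{-dT}\,e^{\pi|y|/2}\,\frac{|\Gamma(s+\mathbf iy)|}{\Gamma(s)}.$$
Compare the logarithm of (5.3) with an integral, and use $\int_0^\infty\log(1+y^2/\tau^2)\,d\tau=\pi|y|$. This gives
$$e^{\pi|y|/2}\,\frac{|\Gamma(s+\mathbf iy)|}{\Gamma(s)}\leqslant e^E,\qquad E=\frac12\int_0^s\log\Big(1+\frac{y^2}{\tau^2}\Big)d\tau .$$

For $|y|\leqslant A$, we have $E\leqslant\pi|y|/2$, while $T$ is at least a positive constant times $y^2$. For $|y|\geqslant A$, we have
$$E\leqslant s+\frac s2\log\Big(1+\frac{y^2}{s^2}\Big)\leqslant\frac{CT}A .$$
In both cases $E\leqslant C+dT/2$ for large $N$, and the second bound follows. $\square$

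### 5.3. Conclusion

*Proof of Theorem 1.2.* By Proposition 1.7 and Lemma 5.3, the $k$-th integrand of $\mathsf S[\widetilde F_N]$ is bounded, uniformly in large $N$, by
$$C^kk^{k/2}\prod_{i=1}^k\frac1{\big(1+(\operatorname{Im}z_i)^2\big)\big(1+(\operatorname{Im}w_i)^2\big)}.$$
Lemma 5.2 and dominated convergence give $\mathsf S[\widetilde F_N]\to\mathsf S[F_\infty]$, along with the stated bound on the terms. By Theorem 1.6 and Proposition 5.1,
$$\mathbb E\big[e^{-u\mathcal Z_v}\big]=\mathsf S[F_\infty]\qquad\text{for all }u>0. \tag{5.4}$$

By time reversal of the noise, $Z(t,x)$ has the law of $\int_0^\infty\mathcal Z(t,y-x)\,dy$. The process $y\mapsto e^{y^2/2t}\mathcal Z(t,y)$ is stationary [ACQ]. Therefore
$$Z(t,x)\overset{(d)}=e^{-x^2/2t}\,\mathcal Z_v,\qquad v=-x/t,$$
and $v>-1/4$ precisely when $x<t/4$.

Finally, replace $u$ by $ue^{-x^2/2t}$ in (5.4). Then $-\log F_\infty(\lambda)$ becomes $f(\lambda)$ plus a constant, and the theorem follows. $\square$
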